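\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Simply connected homogeneous continua in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prajs asked whether every simply connected homogeneous continuum is locally connected, and whether the $2$-sphere is the only nondegenerate such continuum in $\R^3$. We answer the first question affirmatively for continua in $\R^3$. We answer the second affirmatively for $2$-homogeneous continua. More generally, a nondegenerate $2$-homogeneous continuum in $\R^3$ with countable fundamental group is a circle or a closed orientable surface. The main tool is an infinite product of commutators, which turns infinite branching of the complement into a small loop that is not null-homologous. The second question remains open without the $2$-homogeneity assumption.
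\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

\subsection{Introduction}

A continuum is \emph{homogeneous} if its homeomorphisms act transitively on its points, and \emph{$2$-homogeneous} if they act transitively on its two-point subsets. Mazurkiewicz \cite{Maz} proved that the circle is the only nondegenerate homogeneous Peano continuum in the plane. Bing \cite{Bing60} replaced local connectedness by the presence of an arc, and Hoehn and Oversteegen \cite{HO} completed the planar classification.

In $\R^3$ there are many more examples, among them the solenoids, the Menger curve, and the Pontryagin sphere \cite{Jak}. None of these is simply connected. The following questions appear in the problem collection \cite{PrajsList}. The first two are due to Prajs, and the third is also asked by Kallipoliti and Papasoglu \cite{KP}. Let $X$ be a nondegenerate, simply connected, homogeneous continuum.
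\begin{enumerate}
\item Is $X$ locally connected?
\item If $X\subseteq\R^3$, is $X$ homeomorphic to $S^2$?
\item If $X$ is locally connected, does $X$ contain a disk?
\end{enumerate}
Path connectedness alone does not suffice in (1) \cite{Prajs02}.

The closest earlier results on (2) assume some local regularity. Bing and Borsuk \cite{BB} showed that a homogeneous $2$-dimensional ANR continuum is a surface. Prajs \cite{Prajs90} showed that a homogeneous continuum in $\R^3$ that contains a disk is a surface. Simple connectivity, however, provides only singular disks, with no control on their size. Even a $2$-dimensional absolute retract in $\R^3$ need not contain a disk \cite{Borsuk}.

In this paper we work with singular disks directly. We settle (1) for continua in $\R^3$, and we settle (2) for $2$-homogeneous continua. We do not settle (2) in full. Remark \ref{remaining} describes the case that is left.

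Section \ref{sec2} proves local connectedness. In Section \ref{sec3} we construct the infinite commutator product, without any use of homogeneity. Section \ref{sec4} applies it to limit the branching of the complement of a $2$-homogeneous continuum. Section \ref{sec5} deduces that the continuum is a manifold.

\subsection{Results}

Call $X$ \emph{semilocally $1$-acyclic} if every point has a neighborhood whose loops are null-homologous in $X$. Call $X$ \emph{locally $1$-acyclic} if every neighborhood $U$ of a point contains a neighborhood of that point whose loops are null-homologous in $U$. Both conditions refer to integral singular homology.

\begin{theorem}\label{thmA}
If a homogeneous continuum $X\subseteq\R^3$ contains a simple closed curve that is null-homotopic in $X$, then $X$ is locally connected.
\end{theorem}

\begin{theorem}\label{thmB}
Let $X\subseteq\R^3$ be a nondegenerate, homogeneous, semilocally $1$-acyclic Peano continuum. If $X$ is $2$-homogeneous or locally $1$-acyclic, then $X$ is a circle or a closed orientable surface.
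\end{theorem}

The consequences for Questions (1) and (2) are collected in Corollary \ref{corsphere}. The classification for countable fundamental groups is Corollary \ref{corcountable}.

The diagram shows the steps in the proof of Theorem \ref{thmB}, under the standing hypotheses of that theorem.
\[\xymatrix@C=4em{
\text{$2$-homogeneous}\ar@{=>}[r]^-{\ref{notether}} & \text{no small tethered pairs}\ar@{=>}[d]^-{\ref{branching}} & \text{locally $1$-acyclic}\ar@{=>}[l]_-{\ref{notether}}\\
& \text{small balls finitely branched}\ar@{=>}[d]^-{\ref{openboundary},\ \ref{unlinked}} &\\
& \text{small loops unlinked}\ar@{=>}[r]^-{\ref{linked}} & \text{manifold}
}\]

\subsection{Notational considerations}

A \emph{continuum} is a compact connected metric space, a \emph{Peano continuum} is a locally connected one, and maps are continuous. Simply connected spaces are path connected. Throughout, $X$ is a nondegenerate continuum in $\R^3\subseteq S^3$. An \emph{$\epsilon$-homeomorphism} is a self-homeomorphism of $X$ that moves every point by less than $\epsilon$.

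A \emph{ball} is an open Euclidean ball, and $B\Subset B'$ means $\overline B\subseteq B'$. A \emph{round cell} is the closure of a ball or the complement of a ball in $S^3$.

We write $\lk$ for the linking number of disjoint loops. If $F$ maps a closed oriented surface into $S^3$, then $w_F$ denotes its winding number. This is a locally constant function on the complement of the image, defined up to an additive constant.

For a map $\theta$ into $S^1$ and a loop $a$ in its domain, $\theta(a)$ is the degree of $\theta\circ a$. We call $\theta$ \emph{trivial on} $N$ if $\theta(a)=0$ for all loops $a$ in $N$. If $N$ is open and locally path connected, this means that $\theta=e^{2\pi if}$ on $N$ for some real-valued map $f$. Multiplying $f$ by a cutoff function, we can then homotope $\theta$ to equal $1$ on any given compact subset of $N$. We call this \emph{normalizing} $\theta$.

\subsection{Homogeneity and planarity}

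We use the following published results. A \emph{Kuratowski graph} is a space homeomorphic to $K_5$ or $K_{3,3}$.

\begin{theorem}[Effros \cite{Effros}; see also \cite{Ungar}]\label{effros}
Let $\epsilon>0$.
\begin{enumerate}
\item If $X$ is homogeneous, there is a $\delta>0$ such that whenever $|x-x'|<\delta$, some $\epsilon$-homeomorphism takes $x$ to $x'$.
\item If $X$ is $2$-homogeneous and $x\neq y$, then every pair sufficiently near $(x,y)$ is the image of $(x,y)$ under an $\epsilon$-homeomorphism.
\end{enumerate}
\end{theorem}

\begin{theorem}[Prajs \cite{Prajs90}]\label{prajs}
A homogeneous continuum in $\R^3$ that contains a disk is a closed surface.
\end{theorem}

\begin{theorem}\label{planarity}
Let $Y$ be a nondegenerate Peano continuum.
\begin{enumerate}
\item If $\dim Y\geq2$, then $Y$ contains a disk or a Kuratowski graph.
\item If $Y$ has no local separating point and no nonempty planar open subset, then $Y$ has the disjoint arcs property. In particular, every finite graph embeds in every nonempty open subset of $Y$.
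\end{enumerate}
\end{theorem}

Part (1) follows from Claytor's theorem \cite{Claytor} that a Peano continuum without cut points embeds in $S^2$ unless it contains a Kuratowski graph. One applies it to a cyclic element of $Y$ of dimension at least $2$, which exists by \cite[\S52]{Kur}. Part (2) is due to Mayer, Oversteegen, and Tymchatyn \cite{MOT}.

A homogeneous $X$ is nowhere dense in $\R^3$, since otherwise it would be a closed $3$-manifold in $\R^3$.

\begin{lemma}\label{linked}
Suppose $X$ is a homogeneous Peano continuum that is neither a circle nor a closed surface. Then every nonempty open subset of $X$ contains disjoint loops $\alpha,\beta$ with $\lk(\alpha,\beta)\neq0$.
\end{lemma}

\begin{proof}
We first show that Theorem \ref{planarity}(2) applies. If $\dim X=1$, then $X$ is the Menger curve by Anderson's theorem \cite{Anderson}, and the hypotheses hold.

Suppose $\dim X=2$. All but countably many local separating points of a continuum have order two \cite[Ch.~III]{Whyburn}. By homogeneity, $X$ has none. A nonempty planar open subset of $X$ would be $2$-dimensional and so would have interior in the plane. Homogeneity would then make $X$ a surface.

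Thus every nonempty open set contains a copy of $K_6$. By the Conway--Gordon--Sachs theorem \cite{CG,Sachs}, applied to a polygonal approximation, two disjoint cycles of this graph have odd linking number.
\end{proof}

\section{Singular disks and local connectedness}\label{sec2}

If a homogeneous continuum is not locally connected, its small subcontinua can be moved off themselves. We use this to place a singular disk between two disjoint copies of itself. The idea of regularizing a surface by approximating it from both sides goes back to Bing \cite{Bing59}.

We begin with two standard facts about linking numbers.

\begin{lemma}\label{sphere}
Let $F:S^2\to S^3$ be a map, and let $\alpha,\beta$ be disjoint loops that miss its image. If $w_F(\alpha)\neq w_F(\beta)$, then $\lk(\alpha,\beta)=0$.
\end{lemma}

\begin{proof}
We may assume that $\alpha\cup\beta$ is a smooth link whose exterior $M$ contains $F(S^2)$. The group $H_2(M)\cong\Z$ is generated by the boundary torus around $\alpha$, and $F$ represents $\pm(w_F(\alpha)-w_F(\beta))$ times this generator.

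Let $a,b\in H^1(M)$ be given by linking with $\alpha$ and $\beta$. The class $a\smile b$ takes the value $\pm\lk(\alpha,\beta)$ on the torus. It vanishes on $F$ because $H^1(S^2)=0$.
\end{proof}

\begin{lemma}\label{parallel}
For every Kuratowski graph $K\subseteq\R^3$ there is an $\eta>0$ with the following property. If maps $g,g':K\to\R^3$ have disjoint images and move points by less than $\eta$, then $\lk(g\alpha,g'\beta)\neq0$ for some cycles $\alpha,\beta$ of $K$.
\end{lemma}

\begin{proof}
Use coefficients in $\Z/2$. The sum $K^*$ of the squares $e\times e'$, over ordered pairs of disjoint edges, is a $2$-cycle in $K\times K$. The map $(u,v)\mapsto(u-v)/|u-v|$ has odd degree on $K^*$. Indeed, after a generic polygonal approximation, the preimages of a vertical vector correspond to crossings of disjoint edges in a plane projection. Their number is odd by van Kampen's theorem \cite{vK}.

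Choose $2\eta<\min\{|u-v|:(u,v)\in K^*\}$. The map
\[
K\times K\to S^2,\qquad (u,v)\mapsto\frac{g(u)-g'(v)}{|g(u)-g'(v)|}
\]
is homotopic on $K^*$ to the previous one. It is therefore nonzero on $H_2(K\times K)=H_1(K)\otimes H_1(K)$. Its degree on $\alpha\times\beta$ is $\lk(g\alpha,g'\beta)$ modulo $2$.
\end{proof}

\begin{lemma}\label{displace}
Suppose $X$ is homogeneous and not locally connected. There is a $\rho>0$ such that, for every continuum $C\subseteq X$ of diameter less than $\rho$ and every $\epsilon>0$, there are $\epsilon$-homeomorphisms $g_0=\mathrm{id},g_1,g_2$ for which $g_0C,g_1C,g_2C$ are pairwise disjoint.
\end{lemma}

\begin{proof}
If $X$ had arbitrarily small subcontinua with interior, Theorem \ref{effros}(1) would give every point arbitrarily small connected neighborhoods, and $X$ would be locally connected. So there is a $\rho$ such that all subcontinua of diameter less than $2\rho$ have empty interior.

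We may assume $\epsilon<\rho/2$. Suppose $gC$ meets $C$ for every $\epsilon$-homeomorphism $g$. The closure of the union of these sets is then a continuum of diameter less than $2\rho$. It has interior by Theorem \ref{effros}(1), a contradiction. This gives $g_1$. To get $g_2$, repeat the argument with $\epsilon$ also smaller than $\dist(C,g_1C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose $X$ is not locally connected, and take $\rho$ from Lemma \ref{displace}. Let $f:D^2\to X$ map $\partial D^2$ homeomorphically onto a simple closed curve $J$.

\emph{Step 1: A small essential piece of the disk.} By Alexander duality, some polygonal loop links $J$ once. We may arrange that its vertices miss $X$, and that each edge lies in a ball of diameter less than $\rho$ whose closure misses $J$. The intersection numbers of $f$ with the edges add up to $\pm1$. Hence some edge $e=[p,q]$, lying in such a ball $B$, has nonzero intersection number with $f$.

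The compact set $f^{-1}(e)$ meets finitely many components of $f^{-1}(B)$. One of them, say $\Omega$, makes a nonzero contribution to the intersection number. Choose a compact connected subsurface $P\subseteq\Omega$ whose interior contains $\Omega\cap f^{-1}(e)$. Put
\[
C=f(\overline\Omega),\qquad Y=f(P).
\]
The Peano continuum $Y$ separates $p$ from $q$ in any convex open neighborhood of $e$ that misses $f(\partial P)$. Therefore $\dim Y\geq2$. By Theorem \ref{prajs}, $Y$ contains no disk. By Theorem \ref{planarity}(1), it contains a Kuratowski graph $K$.

\emph{Step 2: Three disjoint copies.} Choose a ball $B_0\Subset B$ containing $Y\cup e$. Let $\epsilon$ be smaller than the number $\eta$ of Lemma \ref{parallel} and than each of
\[
\dist(\{p,q\},X),\quad \dist(B_0,\partial B),\quad \dist(Y,\partial B_0),\quad \dist\bigl(e,f(\overline\Omega\setminus\inte P)\bigr).
\]
Take $g_0,g_1,g_2$ from Lemma \ref{displace}, and regard $D^2$ as a subset of $S^2$.

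The map $g_if$ sends the frontier of $\Omega$ into the cell $S^3\setminus B_0$. So $g_if|_{\overline\Omega}$ extends to a map $F_i:S^2\to S^3$ that sends $S^2\setminus\Omega$ into this cell. The straight-line homotopies from $f$ to $g_if$ extend in the same way, so the maps $F_i$ are homotopic in $S^3\setminus\{p,q\}$. We obtain
\[
w_{F_i}(p)\neq w_{F_i}(q),\qquad F_i(S^2)\cap B_0\subseteq g_iC,\qquad F_i(S^2)\cap e\subseteq g_iY\subseteq B_0.
\]
In particular, each $g_iY$ meets $e$.

\emph{Step 3: The contradiction.} Traveling along $e$ from $p$ to $q$, let $g_iY$ contain the first point at which $e$ meets one of the three copies, and let $g_jY$ contain the last. Choose $k\notin\{i,j\}$.

The connected set $g_iY$ misses $F_k(S^2)$, and so does the initial segment of $e$ that leads to it. Hence $w_{F_k}$ equals $w_{F_k}(p)$ on $g_iY$. Likewise it equals $w_{F_k}(q)$ on $g_jY$. It follows that $i\neq j$.

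By Lemma \ref{sphere}, no cycle of $g_iK$ links a cycle of $g_jK$. This contradicts Lemma \ref{parallel}.
\end{proof}

\section{An infinite product of commutators}\label{sec3}

In this section $X\subseteq\R^3$ is any Peano continuum.

\begin{definition}\label{detects}
Let $A,Z\subseteq S^3$ be disjoint closed sets and let $x\in X\setminus(A\cup Z)$. We say that $(A,Z)$ \emph{detects} $x$ if every neighborhood of $x$ in $X$ contains a loop $a$ such that $\theta(a)\neq0$ for some map $\theta:X\setminus A\to S^1$ that equals $1$ on $X\cap Z$.
\end{definition}

The map $\theta$ may depend on the loop. Detection is preserved when $A$ is enlarged or $Z$ is reduced.

\begin{example}
Griffiths' twin cone \cite{Griffiths54} consists of the cones over two Hawaiian earrings, joined at the wild point $x$ of their bases. Let $Z_1,Z_2$ be small closed neighborhoods of the cone points $v_1,v_2$. Then both $(\{v_1\},Z_2)$ and $(\{v_2\},Z_1)$ detect $x$. Each individual circle is null-homotopic, but the space is not simply connected.
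\end{example}

We show that in $\R^3$ this kind of double detection always produces an essential loop. Infinite products of commutators have served this purpose since Griffiths \cite{Griffiths56}. Bounding the complexity of a surface by the rank of its cup product form is also a standard device. The additional point here is that Alexander duality leaves too few $2$-cycles to cancel the form.

\begin{theorem}\label{obstruction}
Let $Z_1,Z_2$ be disjoint round cells, let $A_i\subseteq\inte Z_i$ be compact, and let $x\in X\setminus(Z_1\cup Z_2)$. If both $(A_1,Z_2)$ and $(A_2,Z_1)$ detect $x$, then every neighborhood of $x$ contains a loop that is not null-homologous in $X$.
\end{theorem}

Choose round cells $A_i'\subseteq\inte Z_i$ with $A_i\subseteq\inte A_i'$, and put $M_i=S^3\setminus\inte A_i'$. We first replace the maps in Definition \ref{detects} by maps with a connected singular set.

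\begin{lemma}\label{onecurve}
Suppose $\theta:X\setminus A_1\to S^1$ equals $1$ on $X\cap Z_2$, and $\theta(a)\neq0$ for a loop $a$ in $X\setminus Z_1$. Then there are a continuum $\gamma\subseteq M_1\setminus(X\cup Z_2)$ and a map $\lambda:M_1\setminus\gamma\to S^1$ such that $\lambda=1$ on $Z_2$ and $\lambda(a)\neq0$. The same holds with the indices $1$ and $2$ exchanged.
\end{lemma}

\begin{proof}
Extend $\theta|_{X\cap M_1}$ by $1$ over $Z_2$, and then to a map $M_1\to\mathbb{C}$. Approximate it within $1/2$ by a smooth map for which $0$ is a regular value, both on $M_1$ and on $\partial M_1$. The zero set is a compact, properly embedded, oriented $1$-manifold that misses $X\cup Z_2$.

Its intersection number with a disk in $M_1$ bounded by $a$ is $\theta(a)$. So some component $\gamma$ has nonzero intersection number with that disk. Since $M_1$ is a cell, intersecting spanning disks with $\gamma$ defines a homomorphism $H_1(M_1\setminus\gamma)\to\Z$. Let $\lambda$ induce it. As $Z_2$ is a cell, we can take $\lambda=1$ on $Z_2$.
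\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Fix a neighborhood $U\subseteq X\setminus(Z_1\cup Z_2)$ of $x$. We construct loops $u_1,u_2,\dots$ in $U$, based at $x$ and shrinking to $x$.

\emph{Step 1: The data of stage $k$.} Let $R$ be the number of loops $a_i$ chosen at earlier stages, and fix $N>2(k+R)+2$. Using Lemma \ref{onecurve}, choose successively triples $(\gamma_i,\lambda_i,a_i)$, $1\leq i\leq 2N$, with $\lambda_i(a_i)\neq0$. Use the pair $(A_1,Z_2)$ for $i\leq N$ and the pair $(A_2,Z_1)$ for $i>N$. By local path connectedness, the loops may be based at $x$.

We require each new loop to lie in $U$ and in a ball about $x$ of radius less than $1/k$. This ball is to be smaller than the preceding ones, and is to miss $Z_1\cup Z_2$ and all continua $\gamma$ chosen so far.

The matrix $(\lambda_i(a_j))$ is then triangular, with determinant $d\neq0$. Hence there are words $b_1,\dots,b_{2N}$ in the loops $a_j$ of this stage such that
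\[
\lambda_i(b_j)=d\,\delta_{ij}.
\]

For $1\leq i,j\leq N$, define
\[
\sigma_{ij}:S^3\setminus(\gamma_i\cup\gamma_{N+j})\to S^1\wedge S^1=S^2
\]
to be $\lambda_i\wedge\lambda_{N+j}$ outside $Z_1\cup Z_2$ and the basepoint on $Z_1\cup Z_2$. This is continuous because $\lambda_i=1$ on $Z_2$ and $\lambda_{N+j}=1$ on $Z_1$.

By Alexander duality, the second homology of the domain is zero if the two continua meet. Otherwise it is $\Z$, and a class is determined by the difference of its winding numbers. So there are integers $c_{ij}$ such that every map $F$ of a closed oriented surface into the domain satisfies
\begin{equation}\label{degree}
\deg(\sigma_{ij}F)=c_{ij}\bigl(w_F(\gamma_i)-w_F(\gamma_{N+j})\bigr).
\end{equation}

\emph{Step 2: The loop of stage $k$.} Let $\mathcal M$ be the set of real $N\times N$ matrices
\[
\bigl(c_{ij}(s_i-t_j)\bigr)+L,\qquad s,t\in\R^N,\quad\operatorname{rank}L\leq k+R.
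\]
This set is the image of a polynomial map in $2N+2N(k+R)<N^2$ variables. Some nonzero polynomial therefore vanishes on it, and we can choose an integer matrix $Q$ with $d^2Q\notin\mathcal M$. Put
\[
u_k=\prod_{i,j=1}^N[b_i,b_{N+j}]^{Q_{ij}},
\]
with the factors in any order.

The infinite concatenation $u=u_1u_2u_3\cdots$ is a loop in $U$. Suppose it is null-homologous in $X$. Then there is a map $h:\Sigma\to X$ of a compact oriented surface with one boundary circle such that $h|_{\partial\Sigma}=u$.

\emph{Step 3: A bound independent of $k$.} Choose compact subsurfaces $P_1,P_2\subseteq\inte\Sigma$, possibly empty, with
\[
h^{-1}(A_i')\subseteq\inte P_i\subseteq P_i\subseteq h^{-1}(Z_i).
\]
Put $\Sigma_0=\Sigma\setminus\inte(P_1\cup P_2)$ and $r=\dim H^1(\Sigma_0,\partial P_2;\Q)$. Fix a stage $k\geq r$. From now on, the notation of Steps 1 and 2 refers to this stage.

Write $u_1\cdots u_k=\prod_\nu[p_\nu,q_\nu]$, using the commutators from the construction. This loop bounds a surface that maps into the union of the loops $p_\nu,q_\nu$ and carries a symplectic basis to them. The remainder $u_{k+1}u_{k+2}\cdots$ bounds a disk in a ball about $x$ that misses $Z_1\cup Z_2$ and all the $\gamma_i$. Together these form a mapped surface $T$ with one boundary circle, on which the map is $u$.

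Glue $T$ to $\Sigma$ along their boundaries. We get a closed oriented surface $S$ and a map $F:S\to S^3$ that misses all the $\gamma_i$. Let $S_0=\Sigma_0\cup T$. The maps $\lambda_iF$ and $\lambda_{N+j}F$ define classes
\[
\ell_i\in H^1(S_0,\partial P_2;\Q),\qquad m_j\in H^1(S_0,\partial P_1;\Q).
\]
Since $\sigma_{ij}F$ is constant on $P_1\cup P_2$,
\[
\Delta_{ij}:=\deg(\sigma_{ij}F)=\langle\ell_i\smile m_j,[S_0,\partial S_0]\rangle.
\]
We compare $\Delta$ with the matrix
\[
\Phi_{ij}=\sum_\nu\bigl(\lambda_i(p_\nu)\lambda_{N+j}(q_\nu)-\lambda_i(q_\nu)\lambda_{N+j}(p_\nu)\bigr).
\]

Suppose $\ell=\sum\xi_i\ell_i$ restricts to zero in $H^1(\Sigma_0,\partial P_2;\Q)$. Then $\ell$ comes from $H^1(S_0,\Sigma_0;\Q)\cong H^1(T,\partial T;\Q)$, so its product with $m_j$ can be evaluated on $T$. With the appropriate orientation of $S$, this gives
\[
\sum_i\xi_i\Delta_{ij}=\sum_i\xi_i\Phi_{ij}\quad\text{for all }j.
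\]
Such vectors $\xi$ form a subspace of codimension at most $r$. Hence $\operatorname{rank}(\Delta-\Phi)\leq r$.

The commutators of stage $k$ contribute $d^2Q$ to $\Phi$. Those of the earlier stages contribute a matrix of rank at most $R$. Indeed, its rows are combinations of the vectors $(\lambda_{N+j}(a))_j$, where $a$ ranges over the $R$ earlier loops. Therefore
\[
\operatorname{rank}(d^2Q-\Delta)\leq r+R\leq k+R.
\]
By \eqref{degree}, $d^2Q\in\mathcal M$. This contradicts the choice of $Q$.
\end{proof}

\section{Branching of the complement}\label{sec4}

Throughout this section $X\subseteq\R^3$ is a semilocally $1$-acyclic Peano continuum. Thus the double detection in Theorem \ref{obstruction} cannot occur.

\subsection{Tethered pairs}

\begin{definition}
Let $U\subseteq X$ be open and let $x,y\in U$.
\begin{enumerate}
\item If $x\neq y$, we say that $x$ is \emph{tethered} to $y$ in $U$ if $(A,X\setminus U)$ detects $x$ for every closed neighborhood $A\subseteq U\setminus\{x\}$ of $y$ in $X$. We write $\T(U)$ for the set of such pairs $(x,y)$.
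\item We write $x\preceq_Uy$ if, for every neighborhood $N\subseteq U$ of $y$, there is a neighborhood $N'\subseteq U$ of $x$ such that every map $U\to S^1$ that is trivial on $N$ is trivial on $N'$.
\end{enumerate}
For a ball $B$, we abbreviate $\T(X\cap B)$ and $\preceq_{X\cap B}$ to $\T(B)$ and $\preceq_B$.
\end{definition}

Both relations persist when $U$ is enlarged. Both are carried by a homeomorphism $g$ of $X$ to the corresponding relations for $gU$. The relation $\preceq_U$ is transitive.

\begin{lemma}\label{order}
\leavevmode
\begin{enumerate}
\item If $B\Subset B'$ and $(x,y)\in\T(B)$, then $x\preceq_{B'}y$.
\item If $(x,y),(x,z)\in\T(U)$ and $y\neq z$, then $(y,z)\in\T(U)$ or $(z,y)\in\T(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose not. Then $y$ has an open neighborhood $N$ such that arbitrarily small loops near $x$ have nonzero degree under maps $X\cap B'\to S^1$ that are trivial on $N$.

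Choose a closed ball $Z_1\subseteq B\setminus\{x\}$ about $y$ with $X\cap Z_1\subseteq N$, and let $A_1$ be a smaller concentric one. Put $Z_2=S^3\setminus B$ and $A_2=S^3\setminus B'$. Normalizing the maps on $X\cap Z_1$ shows that $(A_2,Z_1)$ detects $x$. By hypothesis, so does $(A_1,Z_2)$. This contradicts Theorem \ref{obstruction}.

(2) Suppose neither pair is tethered. Since $(z,y)\notin\T(U)$, there is an open neighborhood $N_z$ of $z$ with the following property. For every sufficiently small closed ball $A_1$ about $y$, all maps $X\setminus A_1\to S^1$ that equal $1$ off $U$ are trivial on $N_z$. Choose $N_y$ in the same way, with $y$ and $z$ exchanged.

Take disjoint closed balls $Z_1$ about $y$ and $Z_2$ about $z$ that miss $x$ and satisfy $X\cap Z_1\subseteq N_y$ and $X\cap Z_2\subseteq N_z$. Let $A_1,A_2$ be sufficiently small concentric closed balls.

The maps that witness $(x,y)\in\T(U)$ can be normalized on $X\cap Z_2$, so $(A_1,Z_2)$ detects $x$. Symmetrically, $(A_2,Z_1)$ detects $x$. This again contradicts Theorem \ref{obstruction}.
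\end{proof}

\begin{theorem}\label{notether}
Suppose $X$ is homogeneous, and is either $2$-homogeneous or locally $1$-acyclic. Then $\T(U)=\emptyset$ for all open sets $U$ of sufficiently small diameter.
\end{theorem}

\begin{proof}
If $X$ is locally $1$-acyclic, all loops sufficiently near a point $x\notin A$ are null-homologous in $X\setminus A$. So no pair detects any point.

Now let $X$ be $2$-homogeneous, and suppose that there are tethered pairs in arbitrarily small open sets. A loop of nonzero degree cannot have a dendrite as its image. Hence $X$ contains simple closed curves arbitrarily close to some point, and by homogeneity every nonempty open set contains one.

\emph{Step 1: Pairs tethered in both directions.} Take balls $B_0\Subset B_1\Subset B_2\Subset B_3$ and a pair $(x,y)\in\T(B_0)$. The ball $B_3$ can be taken as small as we wish.

By Theorem \ref{effros}(2), there is a neighborhood $O\subseteq(X\cap B_0)\setminus\{x\}$ of $y$ such that $(x,z)\in\T(B_1)$ for all $z\in O$. Let $j:S^1\to O$ be an embedding, and put
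\[
E=\{t\in S^1:(j(t),j(-t))\in\T(B_1)\}.
\]
Lemma \ref{order}(2) gives $E\cup(-E)=S^1$. Since $S^1$ is connected, the closures of $E$ and $-E$ meet. So there are distinct points $p,q$ such that both $(p,q)$ and $(q,p)$ lie in the closure of $\T(B_1)$.

By Theorem \ref{effros}(2), any two pairs sufficiently near $(p,q)$ differ by a homeomorphism that takes $X\cap B_1$ into $B_2$. The same holds near $(q,p)$. Thus $\T(B_2)$ contains neighborhoods of both pairs. Lemma \ref{order}(1) now gives
\[
p'\preceq_{B_3}q\preceq_{B_3}p''
\]
for all $p',p''$ in some neighborhood of $p$.

\emph{Step 2: Spreading the conclusion.} Apply Step 1 to a sequence of balls $B_3$ whose diameters tend to zero. We may assume that the resulting points $p$ converge. By Theorem \ref{effros}(1), they can be moved to their limit by homeomorphisms that converge to the identity. This proves the following statement at the limit point, and hence, by homogeneity, at every point.
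\begin{itemize}
\item[$(*)$] For every open $U\subseteq X$, each point of $U$ has a neighborhood in which any two points satisfy $p'\preceq_Up''$.
\end{itemize}

\emph{Step 3: The contradiction.} Choose $(x,y)\in\T(U)$ with $\overline U\neq X$. Every nondegenerate continuum has a non-cut point, so the homogeneous continuum $X$ has no cut points. Hence some arc $I\subseteq X\setminus\{y\}$ joins $x$ to a point $x'\notin\overline U$. Choose a closed neighborhood $A\subseteq U\setminus I$ of $y$.

Let $\Lambda$ be the set of maps $X\setminus A\to S^1$ that equal $1$ off $U$. Let $W$ be the set of points of $X\setminus A$ that have a neighborhood on which every member of $\Lambda$ is trivial. By $(*)$ applied to $X\setminus A$, the set $W$ is open and closed in $X\setminus A$. It contains $x'$, so it contains $I$, and in particular $x$. This says that $(A,X\setminus U)$ does not detect $x$, a contradiction.
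\end{proof}

\subsection{Finitely branched balls}

\begin{definition}
A ball $B$ is \emph{finitely branched} if, for every component $V$ of $B\setminus X$ and every ball $B_0\Subset B$, the components of $B_0\setminus X$ that lie in $V$ form a locally finite family in $B_0$.
\end{definition}

\begin{lemma}\label{branching}
If $B\Subset B'$ and $\T(B')=\emptyset$, then $B$ is finitely branched.
\end{lemma}

\begin{proof}
Otherwise there are a ball $B_0\Subset B$, a component $V$ of $B\setminus X$, and points $v_n\in V$ that lie in distinct components of $B_0\setminus X$ and converge to a point $y\in B_0$. Necessarily $y\in X$. Join $v_n$ to $v_{n+1}$ by a polygonal path in $V$, and close it with a straight segment to get a loop $\gamma_n\subseteq B$.

Put $C=X\setminus B_0$, so that $S^3\setminus C=(S^3\setminus X)\cup B_0$. The Mayer--Vietoris boundary map sends the class of $\gamma_n$ to
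\[
\pm([v_{n+1}]-[v_n])\in H_0(B_0\setminus X).
\]
Hence these classes are linearly independent in $H_1(S^3\setminus C)$.

Let $\theta_n:S^3\setminus\gamma_n\to S^1$ represent linking with $\gamma_n$, and choose it to equal $1$ on the cell $S^3\setminus B$. By Alexander duality, the restrictions $\theta_n|_C$ are linearly independent in $\check H^1(C)=[C,S^1]$.

We claim that each $x\in C$ has a neighborhood $N_x$ in $X$ on which $\theta_n$ is defined and trivial for all large $n$. This is clear if $x\notin B'$. If $x\in B'$, it follows from $(x,y)\notin\T(B')$, because the sets $X\cap\gamma_n$ shrink to $y$.

Choose finitely many of the sets $N_x$ that cover $C$. Then cover $C$ by finitely many connected open sets $O_1,\dots,O_m$ of $X$, so small that the union of any two that meet lies in one of the chosen $N_x$.

For large $n$, write $\theta_n=e^{2\pi if_{n,s}}$ on $O_s$. If $O_s$ meets $O_t$, then $\theta_n$ has a continuous logarithm on their union. Since $O_s$ and $O_t$ are connected, $f_{n,s}-f_{n,t}$ is a single integer on $O_s\cap O_t$.

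There are only finitely many pairs $(s,t)$. So for some nontrivial finite integer combination of the $\theta_n$, all of these integers vanish. That combination has a continuous logarithm on $C$, which contradicts linear independence.
\end{proof}

\section{The classification}\label{sec5}

The next proposition is in the spirit of Prajs's exclusion of a disk with an arc attached at an interior point \cite{Prajs90}. Here the boundary of a complementary domain takes the place of the disk.

\begin{proposition}\label{openboundary}
Let $X$ be a homogeneous Peano continuum, let $B$ be a finitely branched ball, and let $V$ be a component of $B\setminus X$. Then $X\cap B\cap\overline V$ is a union of components of $X\cap B$.
\end{proposition}

\begin{proof}
Put $S=X\cap\overline V$. If the conclusion fails, there is an arc $I\subseteq X\cap B$ from a point $p_0\notin S$ to a point $y$, with $I\cap S=\{y\}$.

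Choose a ball $B_0\Subset B$ containing $I$. By local finiteness, $y$ lies in the closure of a single component $V_0\subseteq V$ of $B_0\setminus X$. Fix $v\in V_0$, and let $2\epsilon$ be smaller than each of
\[
\dist(B_0,\partial B),\quad\dist(I,\partial B_0),\quad\dist(v,\partial V),\quad\dist(p_0,\overline V).
\]
By Theorem \ref{effros}(1), there are a point $p\in I\setminus\{y\}$ and an $\epsilon$-homeomorphism $g$ with $g(p)=y$. Extend $g$ to a map $G:\R^3\to\R^3$ that moves points by at most $\epsilon$.

The Brouwer degree $D(q)=\deg(G,V,q)$ is locally constant off $G(\partial V)$. Since $\partial V\subseteq S\cup\partial B$, it is defined and locally constant on $B_0\setminus gS$.

The straight-line homotopy from $G$ to the identity shows that $D(v)=1$. The connected set $V_0$ misses $gS\subseteq X$, so $D=1$ on $V_0$. The point $y=g(p)$ is not in $gS$ and lies in the closure of $V_0$. Hence $D(y)=1$.

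The image under $g$ of the subarc of $I$ from $p$ to $p_0$ lies in $B_0\setminus gS$. Therefore $D(g(p_0))=1$. But $g(p_0)$ is farther than $\epsilon$ from $\overline V$, so it is not in $G(\overline V)$, and $D(g(p_0))=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{unlinked}
Let $X$ be a homogeneous Peano continuum. Suppose that a ball $B$ and all balls contained in it are finitely branched. Let $\alpha$ be a loop in $X\cap B$, and let $\beta$ be a loop in $X$ that is disjoint from $\alpha$ and null-homologous in $X$. Then $\lk(\alpha,\beta)=0$.
\end{proposition}

\begin{proof}
We push a power of $\alpha$ into the complement of $X$.

Let $U$ be the component of $X\cap B$ that contains $\alpha$. It is open in $X$. Choose $v\in B\setminus X$ so close to a point of $U$ that the segment from $v$ to this point first meets $X$ in $U$. Let $V$ be the component of $B\setminus X$ containing $v$. By Proposition \ref{openboundary}, $U\subseteq\overline V$.

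Fix $\eta>0$ with $3\eta<\dist(\alpha,\beta\cup\partial B)$. For a point $x$ of $\alpha$, let $\mathcal W(x)$ be the set of components $W$ of $B(x,\eta)\setminus X$ with $W\subseteq V$ and $x\in\overline W$. Since $B$ is finitely branched, $\mathcal W(x)$ is finite and nonempty, and its members contain all points of $V$ sufficiently near $x$.

Subdivide $\alpha$ into paths of diameter less than $\eta$, with successive endpoints $x_0,\dots,x_n=x_0$. Extend this sequence periodically. Suppose $W_i\in\mathcal W(x_i)$. Proposition \ref{openboundary}, applied to $B(x_i,\eta)$, gives $x_{i+1}\in\overline{W_i}$. Hence $W_i$ meets some $W_{i+1}\in\mathcal W(x_{i+1})$.

Continuing in this way, we get a sequence $W_0,W_1,\dots$. Since $\mathcal W(x_0)$ is finite, $W_{kn}=W_{(k+m)n}$ for some $k\geq0$ and $m\geq1$. Choose points in the successive intersections along this closed chain, and join them within the sets $W_i$. This gives a loop $\alpha'$ in $S^3\setminus X$.

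Suitably parametrized, $\alpha'$ stays within $3\eta$ of $\alpha^m$. Therefore $\lk(\alpha',\beta)=m\lk(\alpha,\beta)$. The left side is zero, because $\beta$ bounds in $X$ and $\alpha'$ misses $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{notether} and Lemma \ref{branching}, all sufficiently small balls are finitely branched. Choose such a ball $B$ about a point of $X$, so small that all loops in $X\cap B$ are null-homologous in $X$. By Proposition \ref{unlinked}, any two disjoint loops in $X\cap B$ have linking number zero. Lemma \ref{linked} shows that $X$ is a circle or a closed surface. A closed surface in $\R^3$ is orientable.
\end{proof}

Recall that $X$ is \emph{strongly locally homogeneous} if it has a base of open sets $U$ such that any point of $U$ can be moved to any other by a homeomorphism supported in $U$.

\begin{corollary}\label{corsphere}
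Every nondegenerate, simply connected, homogeneous continuum $X\subseteq\R^3$ is locally connected. For such a continuum, the following are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to $S^2$,
\item $X$ is strongly locally homogeneous,
\item $X$ is $2$-homogeneous,
\item $X$ is locally $1$-acyclic.
\end{enumerate}
\end{corollary}

\begin{proof}
Bellamy and Lum \cite{BL} proved that any two points of a path-connected homogeneous continuum lie on a simple closed curve. So Theorem \ref{thmA} applies, and $X$ is locally connected.

Clearly (1) implies (2) and (4). If (2) holds, the stabilizer of $x$ has open orbits in the connected space $X\setminus\{x\}$, which gives (3). Finally, each of (3) and (4) implies (1) by Theorem \ref{thmB}.
\end{proof}

\begin{corollary}\label{corcountable}
A nondegenerate $2$-homogeneous continuum in $\R^3$ is a circle or a closed orientable surface, or else its fundamental group has cardinality $2^{\aleph_0}$.
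\end{corollary}

\begin{proof}
A $2$-homogeneous continuum is homogeneous and locally connected \cite{Ungar}. A Peano continuum whose fundamental group has cardinality less than $2^{\aleph_0}$ is semilocally simply connected \cite{Shelah,Paw}. Apply Theorem \ref{thmB}.
\end{proof}

\begin{example}
The Menger curve is a $2$-homogeneous Peano continuum in $\R^3$, so the hypothesis on small loops cannot be dropped from Theorem \ref{thmB}. The universal $2$-dimensional Menger compactum is simply connected, locally simply connected, and $2$-homogeneous \cite{Bestvina}. So the embedding in $\R^3$ cannot be replaced by the assumption $\dim X\leq2$.
\end{example}

\begin{remark}\label{remaining}
We used $2$-homogeneity only in Step 1 of the proof of Theorem \ref{notether}. Consequently, a counterexample to Question (2) would have to be a $2$-dimensional Peano continuum with tethered pairs in arbitrarily small open sets. These pairs would have to satisfy Lemma \ref{order}. We do not know whether such a continuum exists.
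\end{remark}

\end{document}
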